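\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}

\title[The Bandwidth Theorem in sparse random graphs]
{A short proof of the Bandwidth Theorem\\ in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Ehrenm\"uller and Taraz [Advances in Combinatorics 2020:6]
transferred the bandwidth theorem to $G(n,p)$ with
$p\ge C(\log n/n)^{1/\Delta}$. Their theorem embeds $k$-colourable spanning
graphs of maximum degree $\Delta$ and small bandwidth, in which $Cp^{-2}$
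vertices lie in no triangle, into any subgraph of minimum degree
$(1-\frac1k+\gamma)pn$.

We give a short proof of this theorem with the same bounds. It uses neither the
sparse blow-up lemma nor the dense bandwidth theorem, on both of which the
original proof rests, and it needs no super-regular pairs.
\end{abstract}

\maketitle

\section{Introduction}

Since Dirac's theorem on Hamilton cycles~\cite{Dirac}, much of extremal graph
theory has been concerned with the spanning subgraphs that a large minimum degree
guarantees. A theorem of B\"ottcher, Schacht and Taraz covers many of them at
once. A graph on $n$ vertices has \emph{bandwidth} at most $b$ if its vertices
can be numbered $1,\dots,n$ so that the numbers of adjacent vertices differ by at
most $b$.

\begin{theorem}[Bandwidth Theorem~\cite{BST}]\label{thm:dense}
Given $\gamma>0$, $\Delta\ge2$ and $k\ge1$, let $\beta>0$ be small enough and $n$
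large enough. Then each $k$-colourable $n$-vertex graph of maximum degree at most
$\Delta$ and bandwidth at most $\beta n$ embeds into each $n$-vertex graph of
minimum degree at least $(1-\frac1k+\gamma)n$.
\end{theorem}

The study of \emph{local resilience}, promoted by Sudakov and Vu~\cite{SV}, asks
for versions of such theorems in which the host is a subgraph of the random graph
$G(n,p)$, and which hold \emph{asymptotically almost surely} (a.a.s.), meaning
with probability $1-o(1)$. Lee and Sudakov~\cite{LS} found such a version of
Dirac's theorem, and Balogh, Lee and Samotij~\cite{BLS} treated almost spanning
triangle factors. Huang, Lee and Sudakov~\cite{HLS} transferred
Theorem~\ref{thm:dense} for constant $p$. They also noticed an obstruction:
deleting few edges at each vertex can leave $\Omega(p^{-2})$ vertices in no
triangle. For $p\gg(\log n/n)^{1/\Delta}$, almost spanning versions were proved
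in~\cite{BKT} for bipartite graphs and in~\cite{ABHKP} in general. Allen,
B\"ottcher, Ehrenm\"uller and Taraz then obtained the spanning result.

\begin{theorem}[Sparse Bandwidth Theorem~\cite{ABET}]\label{thm:main}
Given $\gamma>0$, $\Delta\ge2$ and $k\ge1$, there are $\beta,C>0$ such that for
$p\ge C(\log n/n)^{1/\Delta}$ the graph $\Gamma=G(n,p)$ a.a.s.\ has the following
property. Suppose that $H$ is a $k$-colourable $n$-vertex graph of maximum degree
at most $\Delta$ and bandwidth at most $\beta n$, and that at least $Cp^{-2}$
vertices of $H$ lie in no triangle. Then $H$ embeds into every spanning subgraph
$G$ of $\Gamma$ with $\delta(G)\ge(1-\frac1k+\gamma)pn$.
\end{theorem}

The proof in~\cite{ABET} is a reduction to the sparse blow-up lemma of Allen,
B\"ottcher, H\`an, Kohayakawa and Person~\cite{ABHKP}, whose own proof is long.
The reduction uses Theorem~\ref{thm:dense} to find a backbone in the reduced
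graph, makes the partition super-regular, pre-embeds onto exceptional vertices
with the help of a second regularity lemma, and rebalances the clusters while
preserving all hypotheses of the blow-up lemma. The later extension~\cite{ABEST}
of Theorem~\ref{thm:main}, and the recent sparse Sauer--Spencer
theorem~\cite{ABKN}, also rely on the sparse blow-up lemma and on lemmas
from~\cite{ABET}.

\subsection*{Our results}
We prove Theorem~\ref{thm:main} directly, by an argument that is shorter than
this reduction alone. Besides Hall's theorem and the inequalities of Chebyshev
and Chernoff, we quote three results: the sparse regularity lemma, the
inheritance of regularity by neighbourhoods in $G(n,p)$, and the
Hajnal--Szemer\'edi theorem. The first two are also used in~\cite{ABET}, and the
third takes the place of Theorem~\ref{thm:dense}. We use no blow-up lemma, no
pair has to be super-regular, and no vertex is moved from one cluster to another.

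\subsection*{Organisation}
Section~\ref{sec:prelim} contains the quoted results and fixes the constants. In
Section~\ref{sec:overview} we describe the argument and the origin of its
ingredients, and state four lemmas. These are proved in
Sections~\ref{sec:G}--\ref{sec:subpair} and combined in Section~\ref{sec:main}.
Section~\ref{sec:remarks} has some remarks, and the routine estimates for
$G(n,p)$ are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $n$ is large, and we omit roundings that do not matter.
We write $\deg_G(v,Y)=|N_G(v)\cap Y|$ and $e_G(X,Y)=\sum_{v\in X}\deg_G(v,Y)$. A
\emph{pair} $(X,Y)$ consists of two disjoint nonempty vertex sets, and its
\emph{$p$-density} is $e_G(X,Y)/(p|X||Y|)$. A \emph{$c$-subset} of $X$ is a
subset of size at least $c|X|$, and a \emph{$c$-subpair} of $(X,Y)$ consists of
$c$-subsets of $X$ and of $Y$.

\begin{definition}[Regular and dense pairs]
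A pair is \emph{$(\eps,p)$-regular} if the $p$-density of each $\eps$-subpair is
within $\eps$ of its own. Given $d$ and $p$, it is \emph{$\eps$-dense} if each
$\eps$-subpair has $p$-density at least $d-\eps$.
\end{definition}

Dense pairs are called lower-regular in~\cite{ABET}. Put $q=dp/2$. Two facts
about an $\eps$-dense pair $(X,Y)$ with $\eps\le d/2$ are immediate.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Every $c$-subpair of $(X,Y)$ is $(\eps/c)$-dense.
\item\label{D2} If $Y'$ is an $\eps$-subset of $Y$, then fewer than $\eps|X|$
vertices $v\in X$ have $\deg_G(v,Y')<q|Y'|$.
\end{enumerate}

\begin{lemma}[Sparse regularity lemma~\cite{Koh,KR}]\label{lem:SRL}
For all $\eps>0$ and $r_0$ there are $\eta>0$ and $r_1$ such that the following
holds for $0<p\le1$ and large $n$. If in an $n$-vertex graph all pairs of sets of
size at least $\eta n$ have $p$-density at most $2$, then there is a vertex
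partition $V_0,V_1,\dots,V_r$ with $r_0\le r\le r_1$, $|V_0|\le\eps n$ and
$|V_1|=\dots=|V_r|$ in which all but at most $\eps r^2$ of the pairs $(V_i,V_j)$
with $1\le i<j\le r$ are $(\eps,p)$-regular.
\end{lemma}

The next statement is a slightly weakened form of the two inheritance lemmas
in~\cite[Section~1.3]{ABHKP}. These go back to~\cite{GKRS,KRSS} and do not depend
on the blow-up lemma.

\begin{lemma}[Regularity inheritance~\cite{ABHKP}]\label{lem:inherit}
For all $\eps',d>0$ there are $\eps'',C'>0$ such that for $0<p<1$ a.a.s.\
$\Gamma=G(n,p)$ has the following property. Let $(X,Y)$ be $\eps''$-dense in
$G\subseteq\Gamma$, where $|X|\ge C'p^{-2}\log n$ and $|Y|\ge C'p^{-1}\log n$,
and let $\ell=\log(en/\min\{|X|,|Y|\})$. Then $(N_\Gamma(u)\cap X,Y)$ is
$\eps'$-dense in $G$ for all but at most $C'p^{-1}\ell$ vertices $u$. If also
$|Y|\ge C'p^{-2}\log n$, then $(N_\Gamma(u)\cap X,N_\Gamma(u)\cap Y)$ is
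$\eps'$-dense in $G$ for all but at most $C'p^{-2}\ell$ vertices $u$.
\end{lemma}

For $p=1$ the same holds by~\ref{D1}.

\begin{theorem}[Hajnal and Szemer\'edi~\cite{HS}]\label{thm:HS}
An $N$-vertex graph of minimum degree at least $(1-\frac1k)N$ contains
$\lfloor N/k\rfloor$ vertex-disjoint copies of $K_k$.
\end{theorem}

We now fix the constants for the whole paper. Theorem~\ref{thm:main} is trivial
for $k=1$, so let $k\ge2$, and assume as we may that $\gamma<1/k$. Set
$d=\gamma/20$, $T=\Delta^3+1$ and $\mu=1/(T+2)$, and choose
\[
\gamma,\tfrac1k,\tfrac1\Delta\gg\alpha\gg\vartheta\gg\rho\gg\eps_{2\Delta}
\gg\dots\gg\eps_1\gg\eps_0\gg\zeta\gg\eps\gg\tfrac1{r_1}\gg\beta\gg\tfrac1K
\gg\tfrac1C\,,
\]
each constant being sufficiently small in terms of all those to its left. Let
$p\ge C(\log n/n)^{1/\Delta}$, so that $p^2n\ge p^\Delta n\ge C\log n$.

\begin{proposition}\label{prop:Gamma}
A.a.s.\ $\Gamma=G(n,p)$ has the following properties.
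\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} Let $Y$ be a vertex set with
$t:=Kp^{-1}\log(en/|Y|)\le|Y|$. Then $e_\Gamma(X,Y)\le(1+\eps)p|X||Y|$ whenever
$t\le|X|\le|Y|$. In particular, fewer than $t$ vertices have more than
$(1+\eps)p|Y|$ neighbours in $Y$.
\item\label{R2} Let $J_1,\dots,J_s$ be disjoint, possibly empty, sets of at most
$\Delta$ vertices. For each $i$ let $L_i$ be a set of common neighbours of $J_i$
that avoids $J_1\cup\dots\cup J_s$ and has size at least
$\max\{16sp^{|J_i|},K\log n\}$. Then $|L_1\cup\dots\cup L_s|\ge2s$.
\item\label{R3} Let $s<2\Delta$, let $(X,Y)$ be $\eps_s$-dense in
$G\subseteq\Gamma$ with $|X|\ge Kp^{-2}\log n$ and $|Y|\ge Kp^{-1}\log n$, and
let $\ell=\log(en/\min\{|X|,|Y|\})$. For all but at most $3Kp^{-1}\ell$ vertices
$u$, every $q$-subpair $(X',Y)$ with $X'\subseteq N_\Gamma(u)$ is
$\eps_{s+1}$-dense. If also $|Y|\ge Kp^{-2}\log n$, then for all but at most
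$3Kp^{-2}\ell$ vertices $u$, every $q$-subpair $(X',Y')$ with
$X',Y'\subseteq N_\Gamma(u)$ is $\eps_{s+1}$-dense.
\end{enumerate}
\end{proposition}

This follows from two union bounds and Lemma~\ref{lem:inherit}; see
Appendix~\ref{app}. From now on $\Gamma$ is any graph with these properties, and
$G$ and $H$ are as in Theorem~\ref{thm:main}. Density always refers to $G$.

\section{Proof overview and main lemmas}\label{sec:overview}

\subsection{Proof overview}
Take a regular partition of $G$. For each cluster we set aside some well
separated vertices of $H$, the \emph{buffers}, which will be embedded last by a
perfect matching. Their neighbours are embedded first, at random. A union bound
shows that Hall's condition for the final matching can then fail only at small
sets. Small sets of buffers are harmless, because we keep a few vertices free for
them. The real obstacle is a small set of vertices of $G$ that suit too few
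buffers.

We make no attempt to prevent such sets. Instead we collect them, together with
the exceptional set of the partition, into a small set $D$, and cover $D$
immediately, one vertex at a time. All but $O(p^{-2})$ vertices of $D$ inherit
regularity and can receive any vertex of $H$. The others receive vertices that
lie in no triangle. Only then do we assign the rest of $H$ to clusters, with
exactly the right number of vertices for each. We embed it in short blocks along
the bandwidth order, each block into fresh sets of unused vertices. There is
always room for these sets, because the buffers are still waiting.

Several ingredients are borrowed. Buffers, random embedding and a final matching
are the scheme of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}, which
in~\cite{ABHKP} is carried out in $G(n,p)$ and includes a step that repairs
defects. Embedding class by class with Hall's theorem goes back to Alon and
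F\"uredi~\cite{AF}; our use of it, along with~\ref{R2} and
Lemma~\ref{lem:cand}, follows Kohayakawa, R\"odl, Schacht and
Szemer\'edi~\cite{KRSS}. From~\cite{ABET} we take the covering of bad vertices by
vertices in no triangle, with the relabelling of $H$, the local change of
assignment, the random reserve and the priority rule that go with it, and also
the random assignment of intervals of $H$. Walks between cliques combined with
fractional tilings (see for example~\cite{LSM}), the density increment
in Section~\ref{sec:subpair} (see for example~\cite{PRR}) and the removal of
non-expanding sets are standard. Our contribution is the arrangement described
above, in which one covering step does the work of super-regularity and the
bandwidth is used in the embedding itself.

\subsection{Main lemmas}
The first lemma provides a regular partition whose clusters are split at random.

\begin{lemma}[Lemma for $G$]\label{lem:G}
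There are a partition of $V(G)$ into a set $V_0$ of size at most $\eps n$ and
\emph{clusters} $V_1,\dots,V_r$ of equal size $m$, where $r\le r_1$, a graph $R$
on $[r]$ with $\delta(R)\ge(1-\frac1k+\frac\gamma2)r$, a $K_k$-factor $\cK$ of
$R$, and partitions of the clusters $V_i$ into \emph{cells}
$A_i,B_i,P_i^1,\dots,P_i^T$ of size at least $\mu m/2$, with the following
properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} If $ij\in E(R)$, then every $\zeta^2$-subpair of $(V_i,V_j)$ is
$\eps_0$-dense.
\item\label{G2} Every vertex has at least $\mu pn/4$ $G$-neighbours in
$B:=V_0\cup B_1\cup\dots\cup B_r$.
\item\label{G3} Let $v$ be a vertex and $U\supseteq V_0$ a set with
$\deg_\Gamma(v,U)\le3\alpha pn$ and $\deg_\Gamma(v,V_i)\le(1+\eps)pm$ for all
$i\in[r]$. Then for at least $\gamma r/4$ cliques $Q\in\cK$ we have
$\deg_G(v,S\setminus U)\ge dp|S|$ for all cells $S$ in the clusters of $Q$.
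\end{enumerate}
\end{lemma}

We fix these objects. Put $b=3\beta n$, suppose that $V(H)=[n]$ with adjacent
vertices differing by at most $b$, and fix a proper colouring
$\sigma\colon V(H)\to[k]$. An \emph{ordered clique} is an injection
$Q\colon[k]\to[r]$ whose image is a clique of $R$. A map $f$ \emph{follows} $Q$
on $U\subseteq V(H)$ if $f(x)=Q(\sigma(x))$ for all $x\in U$. The second lemma
completes a partial assignment with prescribed class sizes.

\begin{lemma}[Lemma for $H$]\label{lem:H}
Let $U_1,\dots,U_s\subseteq[h]$ be sets at pairwise distance more than $2k^2$ in
$H$ which cover all but at most $\sqrt\beta n$ vertices of $[h]$. Let
$f_0\colon\bigcup_tU_t\to[r]$ follow some ordered clique on each $U_t$. Let
$n_1,\dots,n_r$ be integers with sum $n$ such that
$n_i-|f_0^{-1}(i)|\ge(1-\frac\gamma4)\frac nr$ for all $i$. Then $f_0$ extends to
a homomorphism $f\colon H\to R$ with $|f^{-1}(i)|=n_i$ for all $i$.
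\end{lemma}

We shall build the embedding gradually. A vertex of $G$ is \emph{used} if it is
the image of an embedded vertex, and $\pi(y)$ denotes the current number of
embedded neighbours of $y\in V(H)$. Some unembedded vertices $y$ have a
\emph{list} $L(y)\subseteq V(G)$. The \emph{level} of an edge $yz$ whose ends
both have lists is the least $s$ such that $(L(y),L(z))$ is $\eps_s$-dense.

\begin{definition}[Valid lists, legal vertices]
The lists are \emph{valid} if
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} each list $L(y)$ lies in the $G$-neighbourhood of the image of
every embedded neighbour of $y$, and $|L(y)|\ge\zeta^2q^{\pi(y)}m$, and
\item\label{L2} each edge $yz$ whose ends have lists has level at most
$\pi(y)+\pi(z)+1$.
\end{enumerate}
When we embed $y$ at $u$, we discard $L(y)$ and intersect the lists of the
neighbours of $y$ with $N_G(u)$. We call $u\in L(y)$ \emph{legal} if this
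multiplies the size of each of these lists by a factor between $q$ and $2p$, and
raises no level by more than one.
\end{definition}

The bound in~\ref{L2} is at most $2\Delta-1$. Embedding at a legal vertex never
decreases $|L(z)|/q^{\pi(z)}$, and it raises the level of an edge $zz'$ only if
it raises $\pi(z)+\pi(z')$. So it keeps the lists valid. By~\ref{L1} and the
choice of $C$,
\begin{equation}\label{eq:size}
|L(y)|\ge K^2p^{-a}\log n\qquad\text{if $y$ has $a$ unembedded neighbours.}
\end{equation}

\begin{lemma}[Candidate lemma]\label{lem:cand}
Let $y$ be unembedded. If the lists are valid and all unembedded vertices within
distance two of $y$ have lists, then at least two thirds of the vertices in
$L(y)$ are legal.
\end{lemma}

The last lemma is for the vertices whose neighbourhoods do not inherit
regularity.

\begin{lemma}[Subpair lemma]\label{lem:subpair}
Let $W,P_1,\dots,P_s$, where $s\le kT$, be disjoint sets of at least
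$K^2p^{-1}\log n$ vertices such that $\deg_G(w,P_j)\ge dp|P_j|$ for all $w\in W$
and $j\in[s]$. Then these sets have $\zeta$-subsets $W',P_1',\dots,P_s'$ such
that every pair $(W',P_j')$ is $\eps_0$-dense.
\end{lemma}

\section{The lemma for $G$}\label{sec:G}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
By~\ref{R1} we can apply Lemma~\ref{lem:SRL} to $G$ with parameters $\eps^2/10$
and $2k/\eps$, obtaining $r'\le r_1$ clusters of size $m\le\eps n/(2k)$. Add to
$V_0$ the at most $2\eps r'/5$ clusters that lie in more than $\eps r'/2$
irregular pairs, and fewer than $k$ others so that the number $r$ of remaining
clusters is divisible by $k$. Then $|V_0|\le\eps n$. Let $ij\in E(R)$ if
$(V_i,V_j)$ is regular with $p$-density at least $d$. Such pairs are
$\eps$-dense, so~\ref{D1} gives~\ref{G1}.

For $i\in[r]$, the sets $V_0$, $V_i$ and the clusters forming irregular pairs
with $V_i$ lie in a set of size $2\eps n$. By~\ref{R1} they contribute at most
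$3\eps pmn$ to the degree sum of $V_i$. Pairs of $p$-density below $d$ contribute
at most $dpmn$, and each edge of $R$ at $i$ at most $(1+\eps)pm^2$. Hence
\[
\deg_R(i)\ge\frac{1-\frac1k+\gamma-d-3\eps}{1+\eps}\cdot\frac nm
\ge\Big(1-\frac1k+\frac\gamma2\Big)r\,,
\]
and Theorem~\ref{thm:HS} gives $\cK$.

Put each vertex of each cluster into one of its $T+2$ cells, uniformly and
independently. Since $pm/\log n\to\infty$, Chernoff's inequality gives an outcome
in which all cells have size between $\mu m/2$ and $2\mu m$, property~\ref{G2}
holds, and each vertex with at least $8dpm$ $G$-neighbours in a cluster has at
least $4\mu dpm$ in each of its cells.

Let $v$ and $U$ be as in~\ref{G3}. The number of clusters containing at least
$8dpm$ $G$-neighbours of $v$ is at least
$(1-\frac1k+\gamma-3\alpha-8d)n/((1+\eps)m)\ge(1-\frac1k+\frac\gamma2)r$. At most
$3\alpha n/(\mu dm)\le\gamma r/4$ of them contain more than $\mu dpm$ vertices of
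$N_G(v)\cap U$. In the others, every cell $S$ has
$\deg_G(v,S\setminus U)\ge3\mu dpm\ge dp|S|$. Thus at most
$(\frac1k-\frac\gamma4)r$ clusters fail, and at least $\gamma r/4$ of the $r/k$
cliques of $\cK$ avoid them all.
\end{proof}

\section{The lemma for $H$}\label{sec:H}

We first show that distant parts of $H$ can be assigned to cliques independently
of one another. Random cliques then give nearly the right class sizes, and we
correct these by moving single vertices of $H$.

\begin{claim}\label{cl:walk}
Any two ordered cliques are joined by a sequence of $k^2$ steps through ordered
cliques, each step changing at most one coordinate. Consequently, if sets
$U_t\subseteq V(H)$ have pairwise distance more than $2k^2$ and $Q_t$ are any
ordered cliques, then some homomorphism $H\to R$ follows $Q_t$ on $U_t$ for
every $t$.
\end{claim}

\begin{proof}
Any $k$ vertices of $R$ have a common neighbour. Suppose that the current clique
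agrees with the target $Q'$ in the coordinates before $c$. For $c'=c+1,\dots,k$
in turn, replace its vertex in coordinate $c'$ by a common neighbour of its other
$k-1$ vertices and $Q'(c)$. Then put $Q'(c)$ in coordinate $c$. This takes at
most $k$ steps for each $c$.

Now fix an ordered clique $Q_*$ and such sequences
$Q_t=Q_t^0,\dots,Q_t^{k^2}=Q_*$. Give $x\in V(H)$ the clique $Q_x=Q_t^j$ if
$j=\dist_H(x,U_t)\le k^2$ for some $t$, which is then unique, and $Q_x=Q_*$
otherwise. For an edge $xy$, the cliques $Q_x$ and $Q_y$ differ in at most one
coordinate, so they agree at $\sigma(x)$ or at $\sigma(y)$. Hence
$x\mapsto Q_x(\sigma(x))$ is a homomorphism.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
Summing the hypothesis over $i$ gives $h\le(\frac\gamma4+\sqrt\beta)n$. Call an
ordered pair $(i,j)$ of distinct vertices of $R$ a \emph{switch} if their common
neighbourhood contains a clique $F_{ij}$ of size $k-1$. Following the first
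coordinate in Claim~\ref{cl:walk}, we see that any two vertices of $R$ are joined
by a directed path of switches.

After $[h]$ we lay out one interval of length $\beta^{1/6}n$ for each switch,
and then as many \emph{main} intervals of length $\sqrt\beta n$ as fit, leaving a
gap of length $2k^2b$ before each interval. The intervals and the sets $U_t$ have
pairwise distance more than $2k^2$, and they cover all but at most
$\beta^{1/4}n$ vertices.

In the interval of a switch $(i,j)$, disregard $b$ vertices at either end and let
$M_{ij}$ be a largest colour class of the rest, so that
$|M_{ij}|\ge\beta^{1/6}n/(2k)$. Extend $f_0$ to this interval by following an
ordering of $F_{ij}\cup\{i\}$ that sends $M_{ij}$ to $i$. Having done this for
all switches, we still have
$n_i':=n_i-|f_0^{-1}(i)|\ge(1-\frac\gamma2)\frac nr$. The number of unassigned
vertices is $n':=\sum_in_i'$.

Replace each vertex $i$ of $R$ by $n_i'$ independent copies. The resulting graph
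has minimum degree at least
$(1-\frac1k+\frac\gamma2)(1-\frac\gamma2)n\ge(1-\frac1k)n'$, so by
Theorem~\ref{thm:HS} disjoint $k$-cliques cover all but fewer than $k$ of its
vertices. For each main interval independently, pick one of these cliques and an
ordering of it uniformly at random, and follow its projection to $R$. Each vertex
of a main interval goes to $i$ with probability $n_i'/n'+O(1/n)$. So the number
that do has mean within $2\beta^{1/4}n$ of $n_i'$, and its variance is at most
$\sqrt\beta n^2$. By Chebyshev's inequality it deviates from its mean by more
than $\beta^{1/5}n$ with probability at most $\beta^{1/10}<1/r$. Fix an outcome
in which this happens for no $i$. Claim~\ref{cl:walk} extends our assignment to a
homomorphism $f$ with $\big||f^{-1}(i)|-n_i\big|\le2\beta^{1/5}n$ for all $i$.

While the sizes are not exact, take a path of switches from a class that is too
large to one that is too small, and for each switch $(i,j)$ on it reassign a new
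vertex of $M_{ij}$ from $i$ to $j$. The neighbours of this vertex are mapped into
$F_{ij}$ and are never reassigned, so $f$ remains a homomorphism. We finish after
at most $2r\beta^{1/5}n\le|M_{ij}|$ rounds.
\end{proof}

\section{The candidate lemma}\label{sec:cand}

\begin{proof}[Proof of Lemma~\ref{lem:cand}]
Let $y$ have $a$ unembedded neighbours; we may assume $a\ge1$. Let $z$ be one of
them. By~\ref{D2}, at most $\eps_{2\Delta}|L(y)|$ vertices $u\in L(y)$ have
$\deg_G(u,L(z))<q|L(z)|$. By~\eqref{eq:size} and~\ref{R1}, at most
$Kp^{-1}\log n$ have $\deg_G(u,L(z))>2p|L(z)|$. Exclude these vertices for
all $z$.

A level can change only at an edge $zz'$ with $z$ as above and $z'\ne y$
unembedded. Then $z$ has at least two unembedded neighbours and $z'$ at least
one. If $z'$ is not adjacent to $y$, then by~\eqref{eq:size} and the first part
of~\ref{R3} at most $3Kp^{-1}\log n$ of the remaining vertices raise the level of
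$zz'$ by more than one. If $z'$ is adjacent to $y$, then $z'$ has at least two
unembedded neighbours and $a\ge2$, and the second part of~\ref{R3} gives the
bound $3Kp^{-2}\log n$. Altogether at most
$\Delta\eps_{2\Delta}|L(y)|+4\Delta^2Kp^{-a}\log n$ vertices of $L(y)$ are not
legal. By~\eqref{eq:size} this is at most $|L(y)|/3$.
\end{proof}

\section{The subpair lemma}\label{sec:subpair}

\begin{proof}[Proof of Lemma~\ref{lem:subpair}]
For $0<\eta<\frac14$ put $c(\eta)=\eta^{1+2/\eta^3}$. Suppose that a pair $(X,Y)$
has $p$-density $d'\ge d$ but is not $\eta$-dense. By averaging, there are
$X'\subseteq X$ and $Y'\subseteq Y$ of sizes $\lceil\eta|X|\rceil$ and
$\lceil\eta|Y|\rceil$ with $p$-density below $d'-\eta$. So one of the other three
pairs formed by $X'$ or $X\setminus X'$ with $Y'$ or $Y\setminus Y'$ is an
$\eta$-subpair of $p$-density at least $d'+\eta^3$. Iterating, we find a
$c(\eta)$-subpair of $(X,Y)$ that is $\eta$-dense or has $p$-density above $2$.

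For $j=s,\dots,1$ define $\eta_j=\eps_0\prod_{i>j}c(\eta_i)$. By the choice of
constants, $\prod_jc(\eta_j)\ge\zeta$. Starting from $W_0=W$, apply the above
with $\eta_j$ to $(W_{j-1},P_j)$ for $j=1,\dots,s$. This pair has $p$-density at
least $d$ by the degree condition, and we obtain a subpair $(W_j,P_j')$. As a
$\zeta$-subpair of $(W,P_j)$ it has $p$-density at most $2$ by~\ref{R1}, so it is
$\eta_j$-dense. By~\ref{D1}, the set $W'=W_s$ is as required.
\end{proof}

\section{The Bandwidth Theorem in random graphs}\label{sec:main}

After preparing $H$, we embed the neighbours of the buffers, determine the set
$D$, cover it, embed everything else except the buffers, and match the buffers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a numbering of $H$ of bandwidth at most $\beta n$, some interval of length
$\beta n$ contains at least $\beta Cp^{-2}/2$ vertices that lie in no triangle.
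Renumber the vertices in order of their distance, in the old numbering, from the
start of this interval. Each distance occurs at most twice, so adjacent vertices
now differ by at most $b=3\beta n$, and the interval lies in $[b]$. Greedily
choose a set $X^*\subseteq[b]$ of $K^2p^{-2}$ vertices in no triangle, at
pairwise distance more than $2k^2+6$ in $H$. The \emph{ball} of a vertex is the
set of vertices within distance three of it in $H$.

After $[4b]$ lay out intervals $I_1,\dots,I_r$ of length $\alpha m$, each
preceded by a gap of length $2k^2b$, and let $H_0$ be the initial segment ending
with $I_r$. Since $(\alpha m-6b)/(k\Delta^8)\ge5\vartheta m$, we can choose
$5\vartheta m$ vertices of one colour, at pairwise distance at least eight, whose
balls lie in $I_i$. Let $X_i$ consist of $4\vartheta m$ of them, the
\emph{buffers}, and call the others \emph{spare}. Define $f$ on $I_i$ by
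following the clique of $\cK$ that contains $i$, ordered so that these vertices
go to $i$. At most $\sqrt\beta n\le\alpha m$ vertices of $H_0$ lie outside the
intervals. So, however $f$ is extended,
\begin{equation}\label{eq:load}
|f^{-1}(i)\cap H_0|\le2k\alpha m\qquad\text{for all }i\in[r].
\end{equation}

Greedily choose $\tau\colon V(H)\to[T]$ so that distinct vertices within distance
three get different values, and fix sets $Z_i\subseteq A_i$ of size
$\vartheta m$. The \emph{home} $S(y)$ of a vertex $y\in H_0$ is $Z_{f(y)}$ if $y$
is a buffer, and otherwise it is $P_{f(y)}^{\tau(y)}$, once $f(y)$ is defined.

\medskip\noindent\textbf{First stage (neighbours of buffers).}
We treat the buffers $x$ one after another. Each neighbour $y$ of $x$ gets as its
list the unused vertices of $A_{f(y)}\setminus Z_{f(y)}$, of which there are at
least $\mu m/4$ by~\eqref{eq:load}. Each other vertex $y$ of the ball, including
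$x$, gets the list $V_{f(y)}$. By~\ref{G1} all edges in the ball have level zero.
Embed the neighbours of $x$ in turn, each at a uniformly random unused legal
vertex. By Lemma~\ref{lem:cand}, and because at most $\Delta$ vertices of its
list have been used, each is chosen from at least half of its list.

For an unembedded vertex $y$ in the ball of a buffer, let $L^*(y)$ be its list at
the end of this stage. A buffer $x$ \emph{misses} a set $Y\subseteq V_j$ if some
unembedded $y$ in its ball has $f(y)=j$ and $|L^*(y)\cap Y|<q^{\pi(y)}|Y|$. In
particular, $x\in X_i$ misses every nonempty subset of $V_i\setminus L^*(x)$.

\begin{claim}\label{cl:miss}
With positive probability, for all $i,j\in[r]$ and all $Y\subseteq V_j$ with
$|Y|\ge\rho m$, fewer than $\rho m$ buffers in $X_i$ miss $Y$.
\end{claim}

\begin{proof}
Fix $Y$ and a buffer $x$, and condition on everything before $x$ is treated. For
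$y\notin N_H(x)$ in its ball with $f(y)=j$, the inequality
$|L(y)\cap Y|\ge q^{\pi(y)}|Y|$ holds initially. While it holds, $L(y)\cap Y$ is
a $\rho(d/4)^\Delta$-subset of $L(y)$, because $|L(y)|\le(2p)^{\pi(y)}m$. So
by~\ref{D2}, embedding a neighbour of $y$ destroys the inequality with
probability at most $2\eps_{2\Delta}$. Hence $x$ misses $Y$ with conditional
probability at most $2\Delta^2\eps_{2\Delta}$, and $\rho m$ given buffers all
miss $Y$ with probability at most $(2\Delta^2\eps_{2\Delta})^{\rho m}\le8^{-m}$.
There are at most $r^24^m$ choices of $i$, $j$, $Y$ and these buffers.
\end{proof}

\noindent\textbf{Second stage (finding $D$).}
Fix an outcome as in Claim~\ref{cl:miss}. A set $D\subseteq V(G)$ \emph{spoils} a
buffer if some unembedded $y$ in its ball has
$|(L^*(y)\cap S(y))\setminus D|<\frac12q^{\pi(y)}|S(y)|$.

\begin{claim}\label{cl:D}
There is a set $D\supseteq V_0$ such that for each $i\in[r]$ we have
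$|D\cap V_i|<\rho m$, at least $3\vartheta m$ buffers in $X_i$ are unspoilt, and
every $Y\subseteq V_i\setminus D$ with $|Y|<\rho m$ meets $L^*(x)$ for at least
$|Y|$ unspoilt buffers $x\in X_i$.
\end{claim}

\begin{proof}
As long as $|D\cap V_j|\le2\rho m$ for all $j\in[r]$, each spoilt buffer in $X_i$
misses $S\setminus D$ for one of the at most $kT+1$ homes $S$ that occur in
$I_i$. By Claim~\ref{cl:miss}, at most $(kT+1)\rho m\le\vartheta m$ buffers in
$X_i$ are then spoilt.

Start with $D=V_0$, and while some set $Y$ violates the last assertion, add it to
$D$. Spoilt buffers stay spoilt, so at all times at most $|D\cap V_i|$ unspoilt
buffers $x\in X_i$ have $L^*(x)\cap D\ne\emptyset$. Suppose that some
$|D\cap V_i|$ reaches $\rho m$, and consider the first such moment. Then
$|D\cap V_j|\le2\rho m$ for all $j$, so at least $3\vartheta m-2\rho m\ge\rho m$
buffers in $X_i$ miss $D\cap V_i$. This contradicts Claim~\ref{cl:miss}. Hence
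the process ends with a set as required.
\end{proof}

For each spoilt buffer, undo the embedding of its neighbours, discard the lists
in its ball, and delete it from $X_i$. It is no longer a buffer, and its home
changes accordingly. In the balls of the remaining buffers, replace each list by
$(L^*(y)\cap S(y))\setminus D$. This has size at least
$\frac12q^{\pi(y)}|S(y)|$, so it is a $\rho$-subset of $L^*(y)$. Each edge $yz$
had level at most $\pi(y)+\pi(z)$, and by~\ref{D1} its level rises by at most
one. So the lists are still valid.

\medskip\noindent\textbf{Third stage (covering $D$).}
We have $|D|\le2\rho n$. Call a vertex $v$ \emph{typical} if
$\deg_\Gamma(v,D)\le\alpha pn$ and $\deg_\Gamma(v,V_i)\le(1+\eps)pm$ for all
$i\in[r]$. Let $E$ consist of the vertices that are not typical or are exceptions
in~\ref{R3}, with $s=0$, for some pair $(S\setminus D,S'\setminus D)$, where $S$
and $S'$ are cells in clusters adjacent in $R$. To count these vertices we
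apply~\ref{R1} to the clusters and to a superset of $D$ of size $\alpha n/2$,
and~\ref{R3} to these pairs. The number of applications and the logarithms in
them are bounded independently of $K$ and $n$. So at most $K^2p^{-1}$ vertices
are not typical, and $|E|\le K^2p^{-2}=|X^*|$.

While $D$ has an unused vertex, we pick such a vertex $v$, embed some $x$ at $v$,
and embed the neighbours of $x$ in $B$. Let $U$ be the set of vertices used so
far in this stage; then $|U|\le(\Delta+1)|D|\le\alpha n/2$. In picking $v$ we
give priority to vertices with $\deg_\Gamma(v,U)>\alpha pn$. By~\ref{R1} at most
$K^2p^{-1}$ vertices satisfy this inequality at any time, and once it holds it
continues to hold. So a vertex with priority waits for at most $K^2p^{-1}$ steps,
and whenever we pick $v$ we have
\begin{equation}\label{eq:wait}
\deg_\Gamma(v,U)\le\alpha pn+(\Delta+1)(K^2p^{-1}+1)\le2\alpha pn\,.
\end{equation}

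\emph{Suppose that $v\notin E$.} By~\eqref{eq:wait} we can apply~\ref{G3} to $v$
and $D\cup U$. The intervals on which $f$ follows one of the resulting cliques
contain at least $\gamma r\vartheta m/4>|D|$ spare vertices. Embed one that is
still unembedded, $x$, at $v$. Give each neighbour $y$ of $x$ the list
$(N_G(v)\cap B_{f(y)})\setminus(D\cup U)$, which has size at least
$dp|B_{f(y)}|$, and each remaining vertex $y$ of the ball the list
$S(y)\setminus D$. By~\ref{G1}, and since $v\notin E$, all levels in the ball are
at most one.

\emph{Suppose that $v\in E$.} Embed a new vertex $x\in X^*$ at $v$. By~\ref{G2}
and~\eqref{eq:wait}, $v$ has at least $\alpha pn$ unused typical $G$-neighbours
in $B$. Apply~\ref{G3} to each of them and the set $D$. Some clique $Q\in\cK$ is
obtained for a set $W$ of at least $\alpha pm\ge K^2p^{-1}\log n$ of them. Let
$f$ follow an ordering of $Q$ on the ball of $x$, and apply
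Lemma~\ref{lem:subpair} to $W$ and the sets $P_i^t\setminus D$ with $i\in Q$ and
$t\in[T]$. Give each neighbour of $x$ the list $W'$, each $y$ at distance two
from $x$ the resulting subset of $S(y)\setminus D$, and each $y$ at distance
three the list $S(y)\setminus D$. As $x$ lies in no triangle, no edge joins two
of its neighbours. Hence all levels in the ball are zero, by
Lemma~\ref{lem:subpair} and~\ref{G1}.

In both cases the lists are valid, and Lemma~\ref{lem:cand} lets us embed the
neighbours of $x$ in turn at unused legal vertices. This completes the step.

\medskip\noindent\textbf{Fourth stage (the bulk of $H$).}
All of $D$, and in particular all of $V_0$, is now used. Let $n_i$ be the number
of unused vertices in $V_i$ plus the number of embedded vertices $y$ with
$f(y)=i$, so that $\sum_in_i=n$. A used vertex of $V_i\setminus D$ is the image
of a vertex in $[4b]$ or of a vertex in $f^{-1}(i)$. By~\eqref{eq:load}, at most
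$3k\alpha m$ vertices of $V_i$ are used, and
$n_i-|f^{-1}(i)|\ge(1-5k\alpha)m\ge(1-\frac\gamma4)\frac nr$. Lemma~\ref{lem:H},
applied to the intervals $I_i$ and the balls of the embedded vertices of $X^*$,
extends $f$ to a homomorphism $H\to R$ such that
\begin{equation}\label{eq:exact}
\text{$V_i$ has as many unused vertices as $f^{-1}(i)$ has unembedded vertices.}
\end{equation}
From now on each $y$ is embedded in $V_{f(y)}$, so~\eqref{eq:exact} remains true.

Give each unembedded $y\in H_0$ without a list the list $S(y)\setminus D$. The
lists are valid by~\ref{G1}, since each edge to which~\ref{L2} newly applies
joins two vertices with $\pi=0$. All used vertices lie in $D\cup B$ or in the
sets $A_i\setminus Z_i$, so every list $L(y)$ is a set of unused vertices of
$S(y)$. Lemma~\ref{lem:subpair} was used only for lists of vertices in $[3b]$, so
\begin{equation}\label{eq:big}
|L(y)|\ge\tfrac14\mu q^{\pi(y)}m\qquad
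\text{for all unembedded $y\in H_0\setminus[3b]$ other than buffers.}
\end{equation}

Cut the vertices after $H_0$ into consecutive blocks $H_1,H_2,\dots$ of length
$2b$, the last possibly shorter. For $s=0,1,\dots$ in turn we give lists to
$H_{s+1}$, if it exists, and then embed $H_s$ apart from the buffers.

To define the lists, choose in each $V_i$ disjoint sets $S_i^1,\dots,S_i^T$ of
$\vartheta m/T$ unused vertices, avoiding $Z_i$ and the homes of the vertices of
$H_s$. For $s=0$ there is room in $A_i$. For $s\ge1$ we have to avoid at most
$2\vartheta m$ vertices, and by~\eqref{eq:exact} at least $|X_i|\ge3\vartheta m$
are unused. Let $S_{f(y)}^{\tau(y)}$ be the home and the list of $y\in H_{s+1}$.
No vertex within distance two of $H_{s+1}$ is embedded yet. So each edge meeting
$H_{s+1}$ has $\pi=0$ at both ends, and the lists are valid by~\ref{G1}.

Next, for $t=1,\dots,T$, we embed simultaneously all unembedded $y\in H_s$ with
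$\tau(y)=t$ other than buffers. These have pairwise distance at least four, so
each list and each level is affected by at most one of them. Their lists contain
no used vertex, since different homes in $H_s$ and $H_{s-1}$ are disjoint. It
therefore suffices to give them distinct legal images, and we check Hall's
condition for a set $F$ of them assigned to the same cluster. For $y\in F$ let
$J_y$ be the set of images of its embedded neighbours, and $L_y$ its set of legal
vertices. The sets $J_y$ are disjoint, and $|L_y|\ge\frac23|L(y)|\ge K\log n$ by
Lemma~\ref{lem:cand} and~\eqref{eq:size}.

If $|F|\le6b$, then~\ref{L1} gives $|L_y|\ge16|F|p^{\pi(y)}$ for all $y\in F$. If
$|F|>6b$, then $s=0$ and $|F|\le2k\alpha m$ by~\eqref{eq:load},
and~\eqref{eq:big} gives the same inequality for all $y\in F\setminus[3b]$. In
either case~\ref{R2} applies to at least half of $F$, and so
$|\bigcup_{y\in F}L_y|\ge|F|$, as required.

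\medskip\noindent\textbf{Fifth stage (matching the buffers).}
Only the buffers remain, and no two of them are adjacent. By~\eqref{eq:exact},
the set $Y_i$ of unused vertices of $V_i$ has size $|X_i|$, and by construction
$Z_i\setminus D\subseteq Y_i\subseteq V_i\setminus D$. We may embed $x\in X_i$ at
any vertex of $L^*(x)\cap Y_i$. If this cannot be done bijectively, then by
Hall's theorem there are $X\subseteq X_i$ and $Y\subseteq Y_i$ with
$|X|+|Y|>|X_i|$ such that $L^*(x)\cap Y=\emptyset$ for all $x\in X$.

By Claim~\ref{cl:miss}, one of $X$ and $Y$ has fewer than $\rho m$ elements. If
$|Y|<\rho m$, then Claim~\ref{cl:D} gives $|X_i\setminus X|\ge|Y|$. If
$|X|<\rho m$, then the lists $L(x)=(L^*(x)\cap Z_i)\setminus D$ with $x\in X$ lie
in $Y_i\setminus Y$ and have size at least
$\frac12\vartheta q^{\pi(x)}m\ge\max\{16|X|p^{\pi(x)},K\log n\}$, so~\ref{R2}
gives $|Y_i\setminus Y|\ge|X|$. Both conclusions contradict $|X|+|Y|>|X_i|$. Thus
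the buffers can be embedded, and $G$ contains $H$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The dense case}
If $p=1$, then every vertex is typical, and by~\ref{D1} there are no exceptions
in~\ref{R3}. So $E$ is empty, and neither $X^*$ nor Lemma~\ref{lem:subpair} is
needed. What remains is a proof of Theorem~\ref{thm:dense} from the regularity
lemma and Theorem~\ref{thm:HS}.

\subsection{Variants}
The paper~\cite{ABET} also contains versions of Theorem~\ref{thm:main} for
degenerate graphs, for bijumbled hosts, and for colourings with a rarely used
extra colour. We make no claim about these. Nor does our argument lower the bound
on $p$: a vertex with $\Delta$ embedded neighbours has a list of size
$O(p^\Delta n)$, and~\ref{R2} needs lists of size at least $K\log n$.

\appendix
\section{Tools}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:Gamma}]
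For~\ref{R1}, fix $X$ and $Y$ with $t\le|X|\le|Y|=y$. The variable
$e_\Gamma(X,Y)$ has mean at most $p|X|y$ and is a sum of independent variables
with values in $[0,2]$. By Chernoff's inequality it exceeds $(1+\eps)p|X|y$ with
probability at most $\exp(-\eps^2p|X|y/6)\le(en/y)^{-3y}$. Given $y$, there are
at most $(en/y)^{2y}$ choices of $X$ and $Y$, and $\sum_{y=1}^n(en/y)^{-y}=o(1)$.
For the last sentence of~\ref{R1}, let $X$ consist of $\lceil t\rceil$ vertices
with too many neighbours.

In~\ref{R2} we may assume that no $J_i$ is empty, as otherwise $|L_i|\ge16s$. If
the conclusion fails, then some set $U$ of fewer than $2s$ vertices, disjoint
from all $J_i$, contains at least $t_i=\max\{16sp^{|J_i|},K\log n\}$ common
neighbours of $J_i$ for each $i$. For fixed $U,J_1,\dots,J_s$ these $s$ events
depend on disjoint sets of edges, and the $i$-th has probability at most
$(2esp^{|J_i|}/t_i)^{t_i}\le e^{-t_i}\le n^{-K}$. So~\ref{R2} fails with
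probability at most $\sum_{s\ge1}n^{2s}n^{\Delta s}n^{-Ks}=o(1)$.

For~\ref{R3}, apply Lemma~\ref{lem:inherit} with $\eps'=d\eps_{s+1}/4$. By the
choice of constants, $\eps_s\le\eps''$ and $K\ge C'$. In addition to the
exceptions in that lemma, exclude the vertices $u$ with $\deg_\Gamma(u,X)>2p|X|$,
and for the second part also those with $\deg_\Gamma(u,Y)>2p|Y|$. By~\ref{R1}
there are at most $Kp^{-1}\ell$ of each kind. For every other $u$, the pairs
in~\ref{R3} are $(d/4)$-subpairs of the $\eps'$-dense pairs in
Lemma~\ref{lem:inherit}, so they are $\eps_{s+1}$-dense by~\ref{D1}.
\end{proof}

\end{document}
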